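\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Conductivity of a random resistor network on an anisotropic Bethe lattice: expansions to all orders and their divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stinchcombe's solution for the conductivity of a diluted Bethe lattice, and its anisotropic version by Semeriyanov, Saphiannikova and Heinrich [arXiv:0903.3111], consist of the first terms of two formal series. One is in the inverse coordination number, the other in the distance from the percolation threshold. We construct both series to all orders, for any number of bond kinds, and prove error bounds. The coefficients correct the published anisotropic formulas and determine the first correction to the critical law. We then prove that both series diverge for almost every anisotropy: infinitely many of their coefficients exceed $c^k k!$ and $c^k(k!)^2$, respectively. For these anisotropies the conductivity, unlike the percolation probability, has no analytic continuation through the threshold.
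\end{abstract}

\section{Introduction}

The random resistor network \cite{Kirkpatrick} is the basic model of conduction in a percolating medium, and the Bethe lattice is one of the few geometries on which it reduces to a closed equation. Stinchcombe \cite{Stinchcombe} expanded that equation for large coordination number $z$ and near the threshold $p_c$, where he found a conductivity proportional to $(p-p_c)^2$. Semeriyanov, Saphiannikova and Heinrich \cite{SSH} extended both calculations to two kinds of bonds, which represent two directions in space. They gave terms through order $z^{-4}$, the leading critical amplitude and the critical anisotropy ratio. They left the coefficient of $(p-p_c)^3$ undetermined, and they inferred from a numerical comparison that the large-$z$ series converges rapidly.

Other work on trees concerns different quantities. Straley computed the macroscopic conductivity in an applied field \cite{Straley77} and its anisotropy exponent $\lambda=1$ \cite{Straley80}. Grimaldi \emph{et al.}\ \cite{Grimaldi} extended the latter calculation to singular bond distributions. These are formal calculations of the leading orders. The rigorous results known to us mainly describe the conductance between the root and generation $n$ as $n\to\infty$ \cite{ABL,CHL,CLG,AB}. We know of no error bound for either of Stinchcombe's series, and of no result on their large orders.

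Here we show that both series exist to every order and are asymptotic to the true conductivity. We also show that for almost every anisotropy both have zero radius of convergence.

Three known ideas enter the proofs. First, adding a resistor in series acts on a transform of the conductivity distribution as a diffusion. This is familiar from Stephen's mean-field theory \cite{Stephen}. For the Laplace transform the diffusion is Feller's \cite{Feller}, and its positivity gives us a comparison principle. Second, the dependence on anisotropy has a positive spectral representation, as in the theory of composites \cite{Bergman,GP}. Third, potential theory yields generic divergence for series whose coefficients are polynomials in a parameter. This method is due to Ilyashenko and P\'erez-Marco, see \cite{PM}.

Section 2 defines the model and Section 3 states the results. Section 4 compares them with Refs.~\cite{Stinchcombe,SSH}, and Section 5 discusses their scope. The proofs are in Appendices A--D.

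\section{Model}

At every site of a Bethe lattice with coordination number $z\ge3$ there are $n_\alpha\ge1$ bonds of kind $\alpha$, with $\sum_\alpha n_\alpha=z$. The number of kinds is arbitrary, and Ref.~\cite{SSH} has two. Bonds are occupied independently with probability $p$. An occupied $\alpha$-bond has conductivity $\sigma_\alpha>0$, and an empty bond is insulating. We write
\[
K=z-1,\qquad p_c=1/K,\qquad f_\alpha=n_\alpha/z,\qquad \av{x}=\sum_\alpha f_\alpha x_\alpha .
\]

Let $X_\alpha$ be the conductivity between the origin and infinity of a branch whose root bond is of kind $\alpha$, the root bond included. It is the decreasing limit, as $n\to\infty$, of the conductivity obtained by grounding generation $n$. The series and parallel laws give, in distribution,
\begin{equation}\label{rec}
X_\alpha=\eta\,\frac{\sigma_\alpha B_\alpha}{\sigma_\alpha+B_\alpha},\qquad
B_\alpha=\sum_\beta\sum_{i=1}^{n_{\alpha\beta}}X_{\beta,i}.
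\end{equation}
Here $n_{\alpha\alpha}=n_\alpha-1$ and $n_{\alpha\beta}=n_\beta$ for $\beta\ne\alpha$. The variable $\eta\in\{0,1\}$ has mean $p$, each $X_{\beta,i}$ is a copy of $X_\beta$, and all of these are independent. The quantities of interest are
\begin{equation}
\bar b_\alpha=\E X_\alpha,\qquad \bar\sigma_\alpha=n_\alpha\bar b_\alpha .
\end{equation}
This is the normalization of the final formulas of Ref.~\cite{SSH}. We impose no relation between $n_\alpha$ and $\sigma_\alpha$.

\section{Results}

\textbf{(I) Large coordination number.} \emph{Fix $0<p\le1$ and the $\sigma_\beta$. There are coefficients $c_{\alpha,k}$, depending only on $p$, the $\sigma_\beta$ and the $f_\beta$, such that for every $N$}
\begin{equation}\label{seriesI}
\bar b_\alpha=\sum_{k<N}c_{\alpha,k}\,z^{-k}+O(z^{-N}),
\end{equation}
\emph{uniformly in the numbers $n_\beta$.}

The coefficients are generated by the explicit recursion (\ref{moments}). Put $s=1-p$, $x=\sigma_\alpha/\av\sigma$ and $\mu_j=\av{\sigma^j}/\av\sigma^j$. The first terms are
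\begin{align}
\frac{\bar b_\alpha}{\av\sigma}&=px-\frac{x^2}{z}
+\frac{sx^3-(1+s)\mu_2x^2}{pz^2}+\frac{H}{p^2z^3}+O(z^{-4}),\label{explI}\\
H&=(1-2s^2)x^4+s(2+3s)\mu_2x^3+\big[2s(1+s)\mu_3-(2+4s+3s^2)\mu_2^2\big]x^2.\nonumber
\end{align}

Near the threshold the natural variables are
\[
\epsilon=\frac{p-p_c}{p_c},\qquad \sigma_H=\frac1{\av{1/\sigma}},\qquad
\delta_\alpha=\frac{\sigma_H}{\sigma_\alpha}-1 .
\]
We also need two pure numbers, $\kappa=-\xi'(0)$ and $\omega=\varphi'(0)$, defined by
\begin{align}
y\xi''&=\xi(1-\xi), & \xi(0)&=1, & \xi(\infty)&=0,\label{xi}\\
y\varphi''+(2\xi-1)\varphi&=-(1-\xi)^3, & \varphi(0)&=0, & \varphi(\infty)&=1.\label{phi}
\end{align}
These functions are constructed in Appendix C. Equation (\ref{xi}) is Stinchcombe's, and the value quoted in Ref.~\cite{SSH} is $\kappa=0.762$. We show that $\kappa/2\le\omega\le\kappa$.

\medskip\noindent
\textbf{(II) Critical region.} \emph{Fix the $n_\beta$. There are polynomials $a_{\alpha,k}$ in the $\delta_\beta$, of degree at most $2k$, such that for every $N$, as $\epsilon\downarrow0$,}
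\begin{equation}\label{seriesII}
\bar b_\alpha=\frac{2\sigma_H\epsilon^2}{z-2}\Big[\sum_{k<N}a_{\alpha,k}\,\epsilon^k+O(\epsilon^N)\Big],
\end{equation}
\emph{uniformly over all positive values of the $\sigma_\beta$. The first two are}
\begin{equation}\label{explII}
a_{\alpha,0}=\kappa,\qquad
a_{\alpha,1}=-\kappa\Big(1+\frac{z-1}{z}\delta_\alpha\Big)
+\omega\Big(\frac{z-2}{z}\av{\delta^2}-\frac{z}{3(z-2)}\Big).
\end{equation}

In particular, the anisotropy ratio is
\begin{equation}\label{ratio}
\frac{\bar\sigma_\alpha}{\bar\sigma_\beta}=\frac{n_\alpha}{n_\beta}
\Big[1+\frac{z-1}{z}\Big(\frac{\sigma_H}{\sigma_\beta}-\frac{\sigma_H}{\sigma_\alpha}\Big)\epsilon+O(\epsilon^2)\Big].
\end{equation}

\medskip\noindent
\textbf{(III) Large orders.} \emph{Consider two kinds of bonds. In (I) fix $0<p<1$ and the fractions $f_\beta>0$, and in (II) fix the $n_\beta$. For every ratio of the two bond conductivities outside a set of zero logarithmic capacity, and for each $\alpha$,}
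\begin{equation}\label{div}
\limsup_{k\to\infty}\Big(\frac{|c_{\alpha,k}|}{k!}\Big)^{1/k}>0,\qquad
\limsup_{k\to\infty}\Big(\frac{|a_{\alpha,k}|}{(k!)^2}\Big)^{1/k}>0 .
\end{equation}
\emph{For more than two kinds, (\ref{div}) holds for Lebesgue almost every choice of the $\sigma_\beta$.}

A set of zero capacity has Hausdorff dimension zero, and hence zero length. Outside this set both series diverge. It follows that $\bar\sigma_\alpha$ cannot agree, on an interval immediately above $p_c$, with a function analytic at $p_c$: the Taylor series of that function would be (\ref{seriesII}). The growth $(k!)^2$ also means that the ordinary Borel transform of (\ref{seriesII}) diverges.

\section{Comparison with earlier solutions}

\emph{Isotropic lattice.} References \cite{Stinchcombe} and \cite{SSH} disagree in two places. Stinchcombe's result, as reproduced in Ref.~\cite{SSH}, has the form $\bar b/\sigma=\Delta-\sum_{k\ge2}G^{(k)}$ with $\Delta=p-p_c$. Reference \cite{SSH} multiplies the sum by $\Delta/p$ and changes one coefficient in $G^{(4)}$ from 5 to 10. Appendix B gives
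\begin{equation}\label{iso}
\frac{\bar b}{\sigma}=p-p_c-\frac{s}{p}\,p_c^2-\frac{s^2}{p^2}\,p_c^3+\frac{s(1+s)}{p^2}\,p_c^4+O(p_c^5).
\end{equation}
Expanding the $G^{(k)}$ in $p_c$ reproduces (\ref{iso}) if one takes the coefficient 10 and no prefactor. The coefficient 5 adds an error $5s^2(2p-1)p_c^4/p^3$, and the prefactor adds an error $sp_c^3/p^2$. Each paper is therefore right on one of the two points.

\emph{Anisotropic lattice, large $z$.} Reference \cite{SSH} keeps $n_\alpha$ fixed as $z\to\infty$, so that $x=\sigma_\alpha/\sigma_\beta+O(1/z)$. Its formula expands as
\[
\frac{\bar b_\alpha}{\sigma_\alpha}=p-\frac xz+\frac{x^2-(1+p)x-s}{pz^2}+O(z^{-3}),
\]
where now $x=\sigma_\alpha/\sigma_\beta$ exactly. By (\ref{explI}), the true value exceeds this by
\[
\frac{x-1}{z^2}\Big[(n_\alpha-1)x-\frac sp\Big]+O(z^{-3}).
\]
In general the earlier formula is thus exact only through order $1/z$.

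\emph{Anisotropic lattice, critical region.} Reference \cite{SSH} chooses $n_\alpha/n_\beta=\sigma_\alpha/\sigma_\beta$ and obtains
\[
\bar\sigma_\alpha\simeq\kappa\,\frac z{z-2}\,\frac{2\sigma_\alpha\sigma_\beta}{\sigma_\alpha+\sigma_\beta}\,\epsilon^2 .
\]
For that choice $\sigma_H=(\sigma_\alpha+\sigma_\beta)/2$, and (\ref{seriesII}) gives instead $\bar\sigma_\alpha\simeq\kappa z\sigma_\alpha\epsilon^2/(z-2)$. The displayed amplitude is correct for $n_\alpha=n_\beta$, a case set aside in Ref.~\cite{SSH}. By (\ref{ratio}), this is also the only case in which $\bar\sigma_\alpha/\bar\sigma_\beta\to1$ at the threshold.

\section{Discussion and conclusions}

Both expansions can now be carried to any order with a controlled error. Their scales are different: the arithmetic mean of the bond conductivities at large $z$, and the harmonic mean at the threshold.

The proof of (III) identifies a source of the divergence at $p_c$. There the current flows along chains of order $1/\epsilon$ bonds, whose composition fluctuates. Large orders probe rare configurations in which an unusually unbalanced chain feeds an unusually well connected cluster. The percolation probability is insensitive to this effect. The probability $\pi$ that a branch is infinite solves $p[1-(1-\pi)^K]/\pi=1$ above $p_c$, and it continues analytically through $p_c$ by the implicit function theorem.

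Result (III) does not identify its exceptional set, so it does not decide convergence at any one prescribed ratio. In particular, the isotropic case remains open. We have not evaluated $\omega$ numerically. Finally, our results concern the conductivity between the origin and infinity, as in Refs.~\cite{Stinchcombe,SSH}. Straley's macroscopic conductivity, whose exponent is 3, is not treated.

\appendix
\numberwithin{equation}{section}

\section{Integral equation and comparison principle}

Throughout the appendices $c$ and $C$ are positive constants that may change from line to line.

Let $L=q\,\partial_q^2$, and let $P_r$, $r\ge0$, be the transition semigroup of the diffusion on $[0,\infty)$ with generator $L$, absorbed at $0$ \cite{Feller}. If it starts from $q$, its position at time $r$ is the sum of a Poisson number, of mean $q/r$, of independent exponential variables of mean $r$. Hence $P_r$ preserves positivity and
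\begin{equation}\label{feller}
P_r\,e^{-bq}=e^{-qb/(1+rb)} .
\end{equation}
Put $U_\alpha(q)=1-\E e^{-qX_\alpha}$. By (\ref{rec}) and (\ref{feller}),
\begin{equation}\label{T}
U=TU,\qquad (TV)_\alpha=p\,P_{1/\sigma_\alpha}\Big[1-\prod_\beta(1-V_\beta)^{n_{\alpha\beta}}\Big].
\end{equation}
This is the integral equation of Refs.~\cite{Stinchcombe,SSH}, written without the second Laplace transform.

We let $T$ act on vectors of functions that take values in $[0,1]$ and vanish at $q=0$. It preserves order. Moreover $T(\lambda V)\ge\lambda TV$ for $0\le\lambda\le1$, because a product of factors $1-\lambda V_\beta$ is convex in $\lambda$ and equals 1 at $\lambda=0$. Two consequences follow.

\medskip\noindent
\emph{Lower bound: if $V\le TV$, then $V\le U$.}
Let every component of $U^{(0)}$ be the indicator of $q>0$. Then $T^nU^{(0)}$ is the transform for the lattice grounded at generation $n$. Hence $V\le T^nV\le T^nU^{(0)}\to U$.

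\medskip\noindent
\emph{Upper bound: if $V_\alpha\ge c\min(q,1)$ for all $\alpha$ and $TV\le(1-\iota)V$ for some $\iota>0$, then $U\le V$.}
Since $X_\alpha\le\sigma_\alpha$, we have $U_\alpha\le C\min(q,1)$. So there is a largest $\lambda\in(0,1]$ with $\lambda U\le V$. Then
\[
\lambda U=\lambda TU\le T(\lambda U)\le TV\le(1-\iota)V,
\]
which contradicts maximality unless $\lambda=1$.

\medskip
Let $\mathcal S$ be the class of smooth functions $g$ on $[0,\infty)$ such that $g(0)=0$, the limit $g(\infty)$ is finite, and $g-g(\infty)$ decays with all its derivatives faster than any power. This class is closed under sums, products and $L$. Every $g\in\mathcal S$ satisfies $|g|\le C(1-e^{-q})$, and (\ref{feller}) gives $P_r(1-e^{-q})\le1-e^{-q}$. Iterating Dynkin's formula $P_rg=g+\int_0^rP_{r'}Lg\,dr'$ therefore yields
\begin{equation}\label{taylor}
\Big|P_rg-\sum_{j<N}\frac{r^j}{j!}L^jg\Big|\le C_{g,N}\,r^N\min(q,1),\qquad g\in\mathcal S .
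\end{equation}

\section{Expansion at large coordination number}

\emph{A priori bound.} Let $\sigma_-$ and $\sigma_+$ be the smallest and largest bond conductivities. Suppose that all mean branch conductivities are at least $p\sigma_-/4$ when generation $n$ is grounded. This holds for $n=1$. The corresponding $B_\alpha$ has mean at least $Kp\sigma_-/4$ and variance at most $K\sigma_+^2$. For large $z$, Chebyshev's inequality gives $B_\alpha\ge\sigma_+$ with probability at least $1/2$. By (\ref{rec}) the supposition then holds for $n+1$. Hence $\bar b_\alpha\ge p\sigma_-/4$ for large $z$.

\emph{Recursion.} Put $h=1/z$, $Y_\alpha=hB_\alpha$ and $m_{\alpha,n}=\E X_\alpha^n$. Let $\chi_{\alpha,l}$ be the $l$th cumulant of $X_\alpha$, a polynomial in its first $l$ moments. The cumulants of $Y_\alpha$ are
\begin{equation}\label{cum}
k_l=h^{l-1}\big(\av{\chi_l}-h\chi_{\alpha,l}\big).
\end{equation}
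Its central moments $M_l$ are the usual polynomials in $k_2,\dots,k_l$.

The mean $k_1$ is bounded below, and $Y_\alpha$ is $h$ times a sum of $K$ bounded independent terms. Hoeffding's inequality gives $\PP(Y_\alpha<k_1/2)\le e^{-cz}$ and $M_{2N}=O(h^N)$. In the identity $m_{\alpha,n}=p\sigma_\alpha^n\,\E[Y_\alpha/(Y_\alpha+h\sigma_\alpha)]^n$ we apply Taylor's formula on the event $Y_\alpha\ge k_1/2$, first in $h\sigma_\alpha/Y_\alpha$ and then in $Y_\alpha-k_1$. This gives
\begin{equation}\label{moments}
m_{\alpha,n}=p\sum_{j<N}\binom{-n}{j}h^j\sigma_\alpha^{n+j}I_j+O(h^N),\qquad
I_j=\sum_{l<2N}\binom{-j}{l}\frac{M_l}{k_1^{\,j+l}} .
\end{equation}
Since $I_0=1$, every occurrence of an unknown moment on the right carries a factor $h$. Inserting expansions with error $O(h^{N-1})$ thus produces expansions with error $O(h^N)$. Induction from $m_{\alpha,n}=p\sigma_\alpha^n+O(h)$ proves (\ref{seriesI}). None of the bounds depends on the $n_\beta$.

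\emph{First terms.} Take $\av\sigma=1$, so that $\sigma_\alpha=x$. Successive substitution gives, up to $O(h^3)$,
\begin{align*}
k_1&=p-h(\mu_2+px)+h^2\big[x^2+(s\mu_3-(1+s)\mu_2^2)/p\big],\\
k_2&=hps\mu_2-h^2s(2\mu_3+px^2),\qquad k_3=h^2ps(s-p)\mu_3 .
\end{align*}
To the required orders, $I_1=k_1^{-1}+k_2k_1^{-3}-k_3k_1^{-4}+3k_2^2k_1^{-5}$, $I_2=k_1^{-2}+3k_2k_1^{-4}$ and $I_3=p^{-3}$. Therefore
\begin{align*}
pI_1&=1+h\Big[x+\frac{(1+s)\mu_2}{p}\Big]\\
&\quad+\frac{h^2}{p^2}\big[(2+4s+3s^2)\mu_2^2-2s(1+s)\mu_3+p(2+3s)\mu_2x-2psx^2\big]+O(h^3),\\
p^2I_2&=1+h\big[2x+(2+3s)\mu_2/p\big]+O(h^2).
\end{align*}
Inserting these into $\bar b_\alpha=p(x-hx^2I_1+h^2x^3I_2-h^3x^4I_3)+O(h^4)$ gives (\ref{explI}).

\emph{Isotropic case.} Take $\sigma=1$, $Z=p_c(1+B)$ and $J=p\,\E Z^{-1}$. Then $X=\eta(1-p_c/Z)$ and $\bar b=p-p_cJ$. The mean of $Z$ is $\bar Z=p-p_c(J-1)$, and its higher cumulants are $p_c^{l-1}\chi_l$. The same Taylor expansion gives
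\[
\frac Jp=\frac1{\bar Z}+\frac{p_c\chi_2}{\bar Z^3}-\frac{p_c^2\chi_3}{\bar Z^4}
+\frac{3p_c^2\chi_2^2+p_c^3\chi_4}{\bar Z^5}-\frac{10p_c^3\chi_2\chi_3}{\bar Z^6}
+\frac{15p_c^3\chi_2^3}{\bar Z^7}+O(p_c^4).
\]
To the required orders, $\chi_2=ps-2p_csJ+p_c^2s/p$, $\chi_3=s(s-p)(p-3p_c)$ and $\chi_4=ps(1-6ps)$. Solving order by order, we find
\[
J=1+\frac{s}{p}\,p_c+\frac{s^2}{p^2}\,p_c^2+\frac{s^3-s}{p^3}\,p_c^3+O(p_c^4),
\]
which is (\ref{iso}).

\section{Expansion near the threshold}

Put $\theta=2/(z-2)$, $\rho_\alpha=1+\delta_\alpha$, $y=\sigma_H\epsilon q$ and $U_\alpha(q)=\theta\epsilon\,u_\alpha(y)$. Then $\bar b_\alpha=\theta\sigma_H\epsilon^2u_\alpha'(0)$. From now on $L=y\,\partial_y^2$, and $T$ denotes the map (\ref{T}) in the new variables:
\begin{equation}\label{scaled}
(Tu)_\alpha=(1+\epsilon)P_{\epsilon\rho_\alpha}F_\alpha(u),\qquad
F_\alpha(u)=\frac{1-\prod_\beta(1-\theta\epsilon u_\beta)^{n_{\alpha\beta}}}{K\theta\epsilon}.
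\end{equation}

\emph{Limiting equation.} We first construct $v_0=1-\xi\in\mathcal S$ with
\begin{equation}\label{v0}
Lv_0+v_0-v_0^2=0 .
\end{equation}
For the function $y/(y+2)$ the left side equals $2y^2/(y+2)^3\ge0$. For the larger function $1-e^{-y}$ it equals $e^{-y}(1-e^{-y}-y)\le0$. The method of sub- and supersolutions on $[1/n,n]$, followed by a limit along a subsequence, gives a solution with
\[
y/(y+2)\le v_0\le1-e^{-y}.
\]
Since $v_0''=-(1-v_0)v_0/y$ is bounded and negative, $v_0$ is concave, increasing and $C^1$ up to $y=0$. The identity $v_0(y)/y=\int_0^1v_0'(\lambda y)\,d\lambda$ then gives smoothness at $0$, one derivative at a time.

For the decay we use the following observation. Suppose that $\phi$ is bounded and $L\phi-a\phi$ decays faster than any power, where $a(y)\ge1/2$ for large $y$. For each $m$, the maximum principle on a distant half-line gives $|\phi|\le C_my^{-m}+\iota y$ for all $\iota>0$. So $\phi$ decays faster than any power too. We apply this with $\phi=1-v_0$ and $a=v_0$. The derivatives decay by the equation, its derivatives and $\phi'=-\int_y^\infty\phi''$. Thus $v_0\in\mathcal S$.

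\emph{Linearized equation.} Let $\mathcal L=L+1-2v_0$ and $\psi=(yv_0)'$. Concavity gives $v_0\le\psi\le2v_0$. Equation (\ref{v0}) and its derivative give
\begin{equation}\label{ident}
\mathcal Lv_0=-v_0^2,\qquad \mathcal L\psi=-v_0 .
\end{equation}
Because $\psi>0$ and $\mathcal L\psi<0$, the operator $\mathcal L$ obeys the maximum principle on compact subintervals of $(0,\infty)$.

Let $g\in\mathcal S$, so that $|g|\le Cv_0$. The solution of $\mathcal L\varphi=-g$ on $[1/n,n]$ with zero boundary values satisfies $|\varphi|\le C\psi$. A limit along a subsequence solves the equation on $(0,\infty)$. It belongs to $\mathcal S$ by the two arguments just used, now with $\phi=\varphi-g(\infty)$ and $a=2v_0-1$. It is nonnegative if $g$ is.

This solution is unique in $\mathcal S$. Indeed, suppose that $\mathcal L\varphi=0$ and that $\varphi>0$ on a maximal interval. The Wronskian $\varphi'v_0-\varphi v_0'$ has derivative $v_0^2\varphi/y>0$ there. But it is nonnegative at the left end and nonpositive at the right end, a contradiction. Likewise $v_0$ is the only positive solution of (\ref{v0}) in $\mathcal S$, since its Wronskian with a second solution $\tilde v$ has derivative $\tilde vv_0(\tilde v-v_0)/y$.

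Thus $\ell(g)=\varphi'(0)$ is a positive linear functional on $\mathcal S$. By (\ref{ident}) and (\ref{phi}),
\[
\ell(v_0)=2\kappa,\qquad \ell(v_0^2)=\kappa,\qquad \ell(v_0^3)=\omega .
\]
Applying $\ell$ to the nonnegative functions $v_0(v_0-\frac12)^2$ and $v_0^2-v_0^3$ gives $\kappa/2\le\omega\le\kappa$. Next, $\mathcal L(v_0^2)=L(v_0^2)+v_0^2-2v_0^3$ and $(v_0^2)'(0)=0$, so $\ell(L(v_0^2))=2\omega-\kappa$. Since $L^2v_0=v_0-v_0^2+L(v_0^2)$, we obtain
\begin{equation}\label{L2}
\ell(L^2v_0)=2\omega .
\end{equation}

\emph{Formal solution.} We seek power series $v=\sum_kv_k\epsilon^k$ and $w_\alpha=\sum_kw_{\alpha,k}\epsilon^k$, with coefficients in $\mathcal S$ and $\av w=0$, such that $\hat u_\alpha=v+\epsilon w_\alpha$ satisfies
\[
E_\alpha:=e^{-\epsilon\rho_\alpha L}\hat u_\alpha-(1+\epsilon)F_\alpha(\hat u)=0 .
\]
Using $\sum_\beta n_{\alpha\beta}w_\beta=-w_\alpha$ and writing $\nu=2(z-3)/[3(z-2)]$, we find
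\begin{align}
E_\alpha={}&\epsilon\Big[\frac zKw_\alpha-\delta_\alpha Lv-(Lv+v-v^2)\Big]\nonumber\\
&+\epsilon^2\Big[\frac{\rho_\alpha^2}2L^2v-\rho_\alpha Lw_\alpha+\frac{1-2v}Kw_\alpha+v^2-\nu v^3\Big]+\cdots .\label{E}
\end{align}
Every bracket is built from $v$ and the $w_\beta$ by sums, products and $L$.

Consider the coefficient of $\epsilon^{k+1}$, and recall that $\av\delta=0$. For $k=0$ its average over $\alpha$ is (\ref{v0}). For $k\ge1$ the average prescribes $\mathcal Lv_k$ as an element of $\mathcal S$ made of lower coefficients, and so determines $v_k$. The deviation from the average then determines $w_{\alpha,k}$, with $\av{w_k}=0$. The formal solution therefore exists, and its coefficients are polynomials in $\delta$.

We claim that $\deg v_k\le2k$ and $\deg w_{\alpha,k}\le2k+1$. The variables $\delta$ and $w$ enter $E_\alpha$ only through $\epsilon\delta$ and $\epsilon w$. Each monomial in the $j$th bracket of (\ref{E}) thus has at most $j$ such factors. By induction, a bracket with $j\ge2$ contributes to order $\epsilon^{k+1}$ a polynomial of degree at most $j+2(k+1-j)\le2k$. In the first bracket the terms with $\delta$ and $w$ have zero average. This proves the bound for $v_k$, and the bound for $w_{\alpha,k}$ follows. Consequently
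\[
a_{\alpha,k}=v_k'(0)+w_{\alpha,k-1}'(0)\qquad(w_{\alpha,-1}=0)
\]
has degree at most $2k$.

At the lowest orders (\ref{E}) gives
\[
w_{\alpha,0}=\frac Kz\delta_\alpha Lv_0,\qquad
-\mathcal Lv_1=\frac12\Big(\frac{z-2}z\av{\delta^2}-1\Big)L^2v_0-v_0^2+\nu v_0^3 .
\]
Together with $(Lv_0)'(0)=-\kappa$ and (\ref{L2}), this yields (\ref{explII}).

\emph{Error bound.} Fix $N\ge3$ and repeat the formal construction with $1+\epsilon$ replaced by $(1+\epsilon)(1\pm\epsilon^N)$. The two new series agree with $\hat u$ below order $\epsilon^{N-1}$. Let $u^\pm$ be their truncations after order $\epsilon^N$. Since $F_\alpha(u^\pm)$ is a polynomial in $\epsilon$ with coefficients in $\mathcal S$, (\ref{taylor}) gives
\[
u^\pm_\alpha-(1\pm\epsilon^N)(Tu^\pm)_\alpha=O\big(\epsilon^{N+1}\min(y,1)\big).
\]
Also $u^\pm_\alpha=v_0+O(\epsilon\min(y,1))$, which is comparable to $\min(y,1)$. For small $\epsilon$ we therefore have
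\[
0\le\theta\epsilon u^\pm\le1,\qquad Tu^-\ge u^-,\qquad Tu^+\le(1-\epsilon^N/2)\,u^+ .
\]
By Appendix A, $u^-\le u\le u^+$. Hence
\begin{equation}\label{uniform}
\Big|u_\alpha(y)-\sum_{k<N-1}\epsilon^k\big(v_k+w_{\alpha,k-1}\big)(y)\Big|\le C\epsilon^{N-1}\min(y,1).
\end{equation}
All estimates are uniform in the $\sigma_\beta$, because $0<\rho_\beta\le z$. Dividing by $y$ and letting $y\to0$ proves (II). Letting $y\to\infty$ instead gives
\begin{equation}\label{pi}
\PP(X_\alpha>0)=\theta\epsilon+O(\epsilon^2).
\end{equation}

\section{Investigation of large orders}

Fix numbers $e_\beta$ with $\av e=0$, $|e_\beta|\le1$ and $e_\beta\ne0$. We put $\sigma_\beta=1+te_\beta$ in case (I) and $1/\sigma_\beta=1+te_\beta$ in case (II). We shall prove that for $k\ge1$ the coefficients $c_{\alpha,k}$ and $a_{\alpha,k}$ are polynomials in $t$ of degree $2k$, whose leading coefficients satisfy
\begin{equation}\label{lead}
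\big|[t^{2k}]c_{\alpha,k}\big|\ge c^kk!,\qquad [t^{2k}]a_{\alpha,k}\ge c^k(k!)^2 .
\end{equation}
In this appendix $c$ depends on neither $k$ nor $\epsilon$.

\subsection{Case (I)}

Here $k_1=p+O(h)$, so (\ref{moments}) generates series in $h$ whose coefficients are polynomials in $t$. Give the monomial $t^ih^j$ the weight $i-2j$. We claim that all weights in $m_{\alpha,n}-p\sigma_\alpha^n$ are at most $n-1$.

Suppose this holds up to a given order in $h$. To that order $\chi_{\alpha,l}$ has weights at most $l$. By (\ref{cum}) and $\av e=0$, the weights in $k_1$ are at most $0$, and those in $k_l$ are at most $2-l$ for $l\ge2$. Hence $I_j$ has weights at most $0$, and the $j$th term of (\ref{moments}) has weights at most $n-j$. This proves the claim at the next order. In particular $\deg c_{\alpha,k}\le2k$ for $k\ge1$.

Now keep only weight zero, and put $\tau=\av{e^2}t^2h/p$. Then $k_2$ reduces to $p^2s\tau$, and the higher cumulants drop out. The mean $k_1$ reduces to $p(1-\zeta)$, where $\zeta$ is a series in $\tau$ without constant term. By (\ref{moments}), $m_{\alpha,1}-p\sigma_\alpha$ reduces to
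\[
-\frac{p\,e_\alpha^2}{\av{e^2}}\,\tau\sum_{l\ge0}\frac{(2l-1)!!\,(s\tau)^l}{(1-\zeta)^{2l+1}} .
\]
The average of this expression over $\alpha$ must be $-p\zeta$. So the expression equals $-p\zeta e_\alpha^2/\av{e^2}$, and
\[
\zeta=\tau\sum_{l\ge0}\frac{(2l-1)!!\,(s\tau)^l}{(1-\zeta)^{2l+1}} .
\]
All coefficients of $\zeta$ are nonnegative by induction. The $k$th is therefore at least $(2k-3)!!\,s^{k-1}\ge(k-1)!\,s^{k-1}$. This proves the first bound in (\ref{lead}).

\subsection{Case (II)}

Now $\sigma_H=1$ and $\delta_\beta=te_\beta$. Let $X(t)$ be the conductivity of an $\alpha$-branch for a fixed configuration of occupied bonds.

\emph{Positivity.} Consider the real Hilbert space of square-summable currents on the occupied bonds of the branch that obey Kirchhoff's node law away from the origin. The current in the root bond is a bounded linear functional, which we write as $i\mapsto(j,i)$. Let $A$ be the self-adjoint operator defined by $(i,Ai)=\sum_be_bi_b^2$, where $e_b=e_\beta$ for a bond $b$ of kind $\beta$. Then $\|A\|\le1$.

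Thomson's principle states that $1/X$ is the least energy of a unit current from the origin to infinity \cite[Ch.~2]{LP}. By homogeneity, for $|t|<1$,
\begin{equation}\label{stieltjes}
X(t)=\sup_i\big[2(j,i)-(i,(1+tA)i)\big]=\sum_{n\ge0}(-t)^n(j,A^nj).
\end{equation}
The even coefficients are nonnegative. When $X(0)>0$, Jensen's inequality for the spectral measure of $A$ gives
\begin{equation}\label{jensen}
(j,A^{2k}j)\ge\frac{X'(0)^{2k}}{X(0)^{2k-1}}=X(0)^{2k+1}\big[(1/X)'(0)\big]^{2k}.
\end{equation}

\emph{The leading coefficient as a limit.} Let $g(t)=\bar b_\alpha-\theta\sum_{l<N}a_{\alpha,l}\epsilon^{l+2}$. On $|t|\le1/2$ we have $g=O(\epsilon^{N+2})$ by (II). By (\ref{stieltjes}), each derivative of $g$ is bounded there uniformly in $\epsilon$. Approximating a derivative by a finite difference with step $\iota$ gives
\[
|g^{(2k)}(0)|\le C_{k,N}\big(\iota^{-2k}\epsilon^{N+2}+\iota\big).
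\]
With $\iota=\epsilon^{k+3}$ and $N$ large enough, this is $O(\epsilon^{k+3})$. The polynomials $a_{\alpha,l}$ with $l<k$ contain no term $t^{2k}$. It follows that
\begin{equation}\label{limit}
\theta\,[t^{2k}]a_{\alpha,k}=\lim_{\epsilon\downarrow0}\epsilon^{-k-2}\,\E(j,A^{2k}j).
\end{equation}
By positivity, we may bound this expectation from below by keeping only selected configurations.

\emph{Chains.} Say that a branch conducts if its conductivity is positive. This property does not depend on $t$. At $t=0$ all kinds of branch have the same law, so each conducts with the same probability $\pi$, given by (\ref{pi}). Call a path of $n$ bonds, beginning with the root bond, a \emph{chain} if
\begin{enumerate}
\item all its bonds are occupied;
\item none of the $(n-1)(K-1)$ side branches at its interior sites conducts;
\item at least two of the $K$ branches at its far end conduct.
\end{enumerate}
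A configuration contains at most one chain, since a second one would supply a conducting side branch to one of the two. Conditions 1 and 2 are independent of the end branches. Their probability, summed over the $K^{n-1}$ paths of length $n$, is
\begin{equation}\label{chain}
K^{n-1}p^n(1-\pi)^{(n-1)(K-1)}\ge c\qquad(n\le1/\epsilon,\ \epsilon\text{ small}).
\end{equation}

\emph{Well connected branches.} Define the nondecreasing function
\[
G(R)=\liminf_{\epsilon\downarrow0}\epsilon^{-1}\,\PP\big(X(0)\ge\epsilon/R\big).
\]
At $t=0$ we have $U_\alpha(1/\epsilon)\le\PP(X(0)\ge\epsilon/R)+\pi/R$. Since $v_0(1)\ge1/3$, (\ref{uniform}) and (\ref{pi}) give $G(4)\ge\theta/12$.

Suppose that a chain has length at most $l/\epsilon$ and that two of its end branches have conductivity at least $\epsilon/R$. Then $1/X(0)\le(l+R/2)/\epsilon$. Summing (\ref{chain}) over the length gives
\[
G(l+R/2)\ge c\,l\,G(R)^2\qquad(0<l\le1).
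\]
Take $R_0=4$ and $R_{i+1}=R_i/2+4^{-i-1}$. Then $R_i\le5\cdot2^{-i}$, and
\[
2^{-i-1}\ln G(R_{i+1})\ge2^{-i}\ln G(R_i)+2^{-i-1}\ln(c\,4^{-i-1}).
\]
The last terms are summable, so $G(R_i)\ge\exp(-C2^i)$. Choosing the least $i$ with $2^i\ge5k$, we obtain
\begin{equation}\label{tail}
G(1/k)\ge c^k\qquad(k\ge1).
\end{equation}

\emph{Unbalanced chains.} Fix $k$ and let $\epsilon$ be small. Consider chains of length $1/(2k\epsilon)\le n\le1/(k\epsilon)$ with at least two end branches of conductivity at least $k\epsilon$ at $t=0$. By (\ref{tail}), the condition on the end branches has probability at least $c^k\epsilon^2$. For such a chain $X(0)\ge k\epsilon/2$, and
\[
\frac1{X(t)}=n+tS+\frac1{B(t)},\qquad (1/X)'(0)=S+D .
\]
Here $S$ is the sum of $e_b$ along the chain, $B(t)$ is the total conductivity of the end branches, and $D=(1/B)'(0)$. The law of the end branches depends on the path only through the kind of its last bond.

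Along a uniformly chosen path, the kinds form a Markov chain with transition matrix $n_{\beta\gamma}/K$. Its stationary law is $(f_\beta)$, and it acts on vectors of zero average as multiplication by $-1/K$. By the central limit theorem for finite Markov chains, $S/\sqrt n$ tends to a centred normal law of variance
\[
\av{e^2}\Big(1+2\sum_{m\ge1}(-K)^{-m}\Big)=\frac{z-2}{z}\av{e^2}>0 .
\]
The limit is unchanged by conditioning on the last kind. Indeed, the last $m$ steps change $S$ by at most $m$, and the chain forgets its state at rate $K^{-m}$.

For large $n$, each of the events $S\ge\sqrt{kn}$ and $S\le-\sqrt{kn}$ therefore has conditional probability at least $c^k$. Whatever the value of $D$, one of them implies
\[
|S+D|\ge\sqrt{kn}\ge(2\epsilon)^{-1/2}.
\]
There are at least $1/(3k\epsilon)$ admissible lengths. Combining these bounds with (\ref{jensen}) and (\ref{chain}), we find for small $\epsilon$
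\[
\E(j,A^{2k}j)\ge\frac1{3k\epsilon}\;c^k\epsilon^2\,\Big(\frac{k\epsilon}2\Big)^{2k+1}(2\epsilon)^{-k}
=\frac16\Big(\frac c8\Big)^kk^{2k}\,\epsilon^{k+2}.
\]
Since $k^k\ge k!$, (\ref{limit}) proves the second bound in (\ref{lead}).

\subsection{From leading coefficients to divergence}

We use two facts about logarithmic capacity \cite[Theorems 5.2.5 and 5.1.3]{Ransford}. If a polynomial $Q$ has degree $m$ and leading coefficient $a$, the set $\{t\in\mathbb C:|Q(t)|\le M\}$ has capacity $(M/|a|)^{1/m}$. The capacity of an increasing union of Borel sets is the limit of their capacities.

Let $(Q_k,N_k)$ stand for $(c_{\alpha,k},k!)$ or for $(a_{\alpha,k},(k!)^2)$. Let $\mathcal Z$ be the set of $t$ at which $(|Q_k(t)|/N_k)^{1/k}\to0$. For every $\iota>0$,
\[
\mathcal Z\subset\bigcup_{m\ge1}\big\{t:\ |Q_k(t)|\le\iota^kN_k\ \text{for all }k\ge m\big\}.
\]
By (\ref{lead}), each set in this increasing union has capacity at most $(\iota/c)^{1/2}$. Letting $\iota\to0$ shows that $\mathcal Z$ has capacity zero.

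For two kinds take $e_\alpha=f_\beta$ and $e_\beta=-f_\alpha$. The ratio of the two conductivities is then a M\"obius function of $t$ that takes every positive value. M\"obius maps preserve sets of zero capacity, and a common rescaling of the conductivities does not affect (\ref{div}). This proves (III) for two kinds.

For more kinds, $\mathcal Z$ has zero length on each line $t\mapsto te$ with all $e_\beta\ne0$. Integration in polar coordinates on the hyperplane $\av e=0$ shows that the exceptional set has zero Lebesgue measure. This completes the proof of (III).

\end{document}
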